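\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{\it Remark\/}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\P{\mathbb P}
\def\E{\mathbb E}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title[Extinction for damped nonlinear Schr\"odinger equations]{Finite time extinction for damped nonlinear Schr\"odinger equations on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\it On a compact manifold of dimension at most three, a sublinear damping brings every $H^1$-bounded solution of an energy subcritical nonlinear Schr\"odinger equation to rest in finite time, with or without conservative noise. This answers a question of Carles and Gallo. On spheres of large dimension extinction fails, already without the power nonlinearity.}
\end{abstract}

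\maketitle

\section{Introduction}
Let $M$ be a smooth compact Riemannian manifold of dimension $d$, without boundary. This note concerns the equation
\begin{equation}\label{e1.1}
\left\{\begin{array}{l}
du=\big(i\Delta u-i\lambda|u|^{2\sigma}u-\rho|u|^\alpha\sign u\big)dt+iu\circ dW\quad\mbox{in }(0,\infty)\times M,\\
u(0)=u_0,
\end{array}\right.
\end{equation}
where $\rho,\sigma>0$, $\lambda\in\R$ and $0\le\alpha<1$. Here $\sign z=z/|z|$ for $z\ne0$, $\sign0$ is the closed unit disc, and $|z|^0=1$. The noise is a finite sum $W=\sum_ke_k\beta_k$, with real $e_k\in C^\infty(M)$ and independent real Brownian motions $\beta_k$. Thus $iu\circ dW=iu\,dW-\mu u\,dt$, where $\mu=\frac12\sum_ke_k^2$. The deterministic case $W=0$ is included and is our main concern. For $\alpha=0$ the damping is the Coulomb friction of mechanics.

For $W=0$ and $\lambda=0$, Carles and Gallo \cite{CG} proved that $u$ vanishes in finite time if $d=1$ and $u_0\in H^1$, or if $d\le3$ and $u_0\in H^2$. For $\lambda\ne0$ they treated $d=1$, and they left the multidimensional case as an open question \cite[Remark 1.9]{CG}. Carles and Ozawa \cite{CO} gave a partial answer for $d=2$, for $H^2$ data of small mass and restricted exponents. B\'egout and D\'\i az \cite{B,BD1,BD2} extended the theory for $\lambda=0$ to Euclidean domains, potentials and source terms, within the same limits on dimension and regularity. These limits disappear for the Ginzburg--Landau equation, which also dissipates the gradient \cite{BD3}. The proofs for the Schr\"odinger equation use a Nash inequality at each fixed time, and so need control of an $H^s$ norm with $s>d/2$. The energy only provides $s=1$. To our knowledge, nothing was known for $\lambda\ne0$ with large data in $d=2$, or with any data in $d=3$.

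We answer the question for $d=2,3$, for all subcritical powers and finite energy data of any size. We follow the scheme used by Barbu, Da Prato and R\"ockner \cite{BDR} for stochastic fast diffusion, a stochastic form of the energy method \cite{ADS}. There, the embedding $L^{1+\alpha}\subset H^{-1}$ forces a concave power of the norm to lose a fixed amount per unit time, and a supermartingale argument concludes. For \eqref{e1.1} the dissipation is again $\int|u|^{1+\alpha}$, but the relevant norm is that of $L^2$, and no such embedding exists. The new point is to work on time intervals whose length is proportional to the current $L^2$ norm. On these, the damping and the loss of derivatives in the Strichartz estimates of Burq, G\'erard and Tzvetkov \cite{BGT} are both harmless, and a substitute for the embedding holds at least half of the time.

We write $|\cdot|_b$ for the norm of $L^b=L^b(M;\mathbb C)$, $b'$ for the conjugate exponent, and $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2$. Throughout, $p=1+\alpha$ and $S(t)=e^{it\Delta}$. The positive constants $c,C$ may change from line to line and may depend on $M$ and on the coefficients of \eqref{e1.1}.

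\section{The main results}
\begin{definition}\label{d2.1}
Let $u_0\in H^1$, and let $\lambda=0$ or $(d-2)\sigma<2$. A solution to \eqref{e1.1} is an adapted process $u$, on some filtered probability space satisfying the usual conditions and carrying the Brownian motions $\beta_k$, with paths in $C([0,\infty);L^2)\cap L^\infty_{\rm loc}([0,\infty);H^1)$, such that $\P$-a.s.
$$
u(t)=u_0+\int_0^t\big(i\Delta u-i\lambda|u|^{2\sigma}u-f-\mu u\big)ds+i\int_0^tu\,dW\quad\mbox{in }H^{-1},\quad t\ge0,
$$
where $f$ is progressively measurable and $f\in\rho|u|^\alpha\sign u$ a.e.
\end{definition}

For $W=0$, the solutions that stay bounded in $H^1$ are the weak solutions of \cite{CG}. It\^o's formula in the triple $H^1\subset L^2\subset H^{-1}$ gives, for every solution,
\begin{equation}\label{mass}
|u(t)|_2^2+2\rho\int_s^t|u|_p^p\,dt'=|u(s)|_2^2,\quad 0\le s\le t.
\end{equation}
Define the stopping times
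$$
\tau=\inf\{t\ge0:u(t)=0\},\qquad\zeta_\Lambda=\inf\{t\ge0:\|u(t)\|_{H^1}>\Lambda\}.
$$
By \eqref{mass}, $u(t)=0$ for all $t\ge\tau$.

\begin{theorem}\label{t2.2}
Let $d\le3$, $0\le\alpha<1$, $\lambda\in\R$ and $\sigma>0$, with $\sigma<2$ if $d=3$. Put $\theta=(1-\alpha)(1-d/4)$.

{\rm(i)} For each $\Lambda\ge1$ there is $C_\Lambda$ such that every solution with $\|u_0\|_{H^1}\le\Lambda$ satisfies
$$
\E(\tau\wedge\zeta_\Lambda)\le C_\Lambda|u_0|_2^\theta.
$$
Consequently $\tau<\infty$ a.s. on the event $\{\sup_{t\ge0}\|u(t)\|_{H^1}<\infty\}$.

{\rm(ii)} If $\lambda\ge0$ or $\sigma<2/d$, then for every $u_0\in H^1$ there is a solution for which this event has probability one. If $\lambda<0$ and $\sigma\ge2/d$, the same holds when $W=0$ and $|u_0|_2$ is small in terms of a bound for $\|u_0\|_{H^1}$.
\end{theorem}

The second result shows that some restriction on $d$ is unavoidable. If $\lambda=0$ and $W=0$, each $u_0\in H^1$ generates a unique solution, in any dimension \cite[Theorem 1.3]{CG}. Since the damping is monotone, two solutions satisfy (see \cite[Section 3]{CG})
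\begin{equation}\label{contr}
|\tilde u(t)-u(t)|_2\le|\tilde u(0)-u(0)|_2,\quad t\ge0.
\end{equation}

\begin{theorem}\label{t2.3}
Let $\lambda=0$, $W=0$ and $0\le\alpha<1$.

{\rm(i)} If $d\le7$, then $\tau<\infty$ for every $u_0\in H^2$.

{\rm(ii)} If $M$ is the sphere $\mathbb S^d$ and $1\le s<(d-1)/4$, then the data for which $\tau=\infty$ form a dense $G_\delta$ subset of $H^s$.
\end{theorem}

\begin{remark}\em
Theorem \ref{t2.2}(i) applies to every solution; for $\lambda\ne0$ uniqueness is neither used nor claimed. We do not treat $\sigma\ge2$ in dimension three. For $\lambda=0$ and $W=0$, extinction on all compact manifolds holds for $H^1$ data if $d\le3$ and fails if $d\ge6$. For $H^2$ data it holds if $d\le7$ and fails if $d\ge10$. The two intermediate dimensions in each case remain open.
\end{remark}

\section{Proof of Theorem \ref{t2.2}}
Fix $\chi\in C_c^\infty((-2,2);[0,1])$ with $\chi=1$ on $[-1,1]$, and let $P_N=\chi(-N^{-2}\Delta)$ for $N\ge1$. Then $P_{2N}P_N=P_N$. Put $\Delta_1=P_1$ and $\Delta_K=P_K-P_{K/2}$ for $K=2,4,8,\dots$. We use three facts from \cite[Section 2]{BGT}, valid in every dimension.
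\begin{itemize}
\item[(a)] For $\varphi\in C_c^\infty(\R)$ and $1\le b\le\infty$, the operators $\varphi(N^{-2}\Delta)$ are bounded on $L^b$, uniformly in $N\ge1$.
\item[(b)] For $2\le r<\infty$ we have $|v|_r^2\le C\sum_K|\Delta_Kv|_r^2$. Hence, by (a) and duality, $\sum_K|\Delta_Kv|_{r'}^2\le C|v|_{r'}^2$.
\item[(c)] There is $a>0$ such that $|S(t)P_{2N}^2v|_\infty\le C|t|^{-d/2}|v|_1$ for $0<|t|\le a/N$.
\end{itemize}
Let $2<q,r<\infty$ and $2/q=d(1/2-1/r)$. By (c) and \cite[Theorem 1.2]{KT}, if $J$ is an interval of length at most $a/N$ with left endpoint $t_J$, and $w'=i\Delta w+g+h$ on $J$ with $w,g,h$ left unchanged by $P_{2N}$, then
\begin{equation}\label{str}
\|w\|_{L^q(J;L^r)}\le C\big(|w(t_J)|_2+\|g\|_{L^1(J;L^2)}+\|h\|_{L^{q'}(J;L^{r'})}\big).
\end{equation}
Moreover, $X=L^q(\R_+;L^r)$ has martingale type $2$, so for progressively measurable $X$-valued $\Phi$ (see \cite{BM})
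\begin{equation}\label{type}
\E\Big\|\int\Phi(s)\,d\beta_k(s)\Big\|_X^2\le C\,\E\int\|\Phi(s)\|_X^2\,ds.
\end{equation}

In this section $r=2\sigma+2$ and $q=4(\sigma+1)/(d\sigma)$. The assumptions give $q>2$ and $H^1\subset L^r$. In Steps 1--3 we write $\zeta=\zeta_\Lambda$, and constants may depend on $\Lambda$.

\medskip\noindent{\it Step 1: a Strichartz bound at the scale of the $L^2$ norm.}
Let $T$ be a bounded stopping time, and let $\kappa\in(0,1/\Lambda]$ be a constant to be fixed below. Put
$$
m=|u(T)|_2,\qquad\ell=\kappa m\le1,\qquad I=[T,(T+\ell)\wedge\zeta].
$$
We work on the $\mathcal F_T$-measurable event $\{T<\zeta,\ m>0\}$. We claim that there is a random variable $Z\ge0$ such that
\begin{equation}\label{key}
\|u\|_{L^q(I;L^r)}\le C(m+Z),\qquad\E(Z^2\,|\,\mathcal F_T)\le Cm^2.
\end{equation}

We use time steps depending on the frequency, as in \cite{BGT}, and in \cite{BHW} for equations with noise. For each dyadic $K$, cut $[T,T+\ell]$ into consecutive intervals $J$ of length $a/K$, the last one possibly shorter. Set
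$$
z_{K,J}(t)=i\sum_k\int_{t_J}^tS(t-s)\Delta_K(e_ku(s))\,d\beta_k(s),\qquad Z^2=\sum_{K,J}\|z_{K,J}\|_{L^q(J;L^r)}^2.
$$
For $s\in J$, the function $t\mapsto1_{\{t\in J,\,t>s\}}S(t-s)\Delta_K(e_ku(s))$ has norm at most $C|\Delta_K(e_ku(s))|_2$ in $X$, by \eqref{str}. We apply \eqref{type} to these integrands, multiplied by the indicator of an arbitrary set in $\mathcal F_T$, and sum over $J$ and $K$. This gives
$$
\E(Z^2\,|\,\mathcal F_T)\le C\,\E\Big(\int_T^{T+\ell}\sum_k|e_ku|_2^2\,ds\,\Big|\,\mathcal F_T\Big)\le Cm^2.
$$

Let $g=-f-\mu u$ and $h=-i\lambda|u|^{2\sigma}u$. Apply \eqref{str} to $\Delta_Ku-z_{K,J}$ on $J\cap I$, and sum the $q$-th powers over $J$. Since $1$, $q'$ and $2$ are all smaller than $q$,
\begin{equation}\label{block}
\begin{split}
\|\Delta_Ku\|_{L^q(I;L^r)}\le{}&C\big(\gamma_K+\|\Delta_Kg\|_{L^1(I;L^2)}+\|\Delta_Kh\|_{L^{q'}(I;L^{r'})}\big)\\
&+\Big(\sum_J\|z_{K,J}\|_{L^q(J;L^r)}^2\Big)^{1/2},
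\end{split}
\end{equation}
where $\gamma_K^q=\sum_{t_J\in I}|\Delta_Ku(t_J)|_2^q$. If $K\ell\le a$, there is only one interval and $\gamma_K=|\Delta_Ku(T)|_2$. Otherwise there are at most $2K\ell/a$ intervals, and $\gamma_K\le C(K\ell)^{1/q}K^{-1}$ because $\|u\|_{H^1}\le\Lambda$ on $I$. Hence
$$
\sum_K\gamma_K^2\le C(m^2+\ell^2)\le Cm^2.
$$
Now sum the squares of \eqref{block} over $K$. By (b) and Minkowski's inequality, which applies since $q'\le2\le q$,
$$
\|u\|_{L^q(I;L^r)}\le C\big(m+Z+\|g\|_{L^1(I;L^2)}+\|h\|_{L^{q'}(I;L^{r'})}\big).
$$
As $M$ has finite volume, $|g|_2\le C(m^\alpha+m)\le C$, so $\|g\|_{L^1(I;L^2)}\le C\ell\le Cm$. Also $|h|_{r'}=|\lambda|\,|u|_r^{2\sigma+1}\le C|u|_r$ on $I$, so
$$
\|h\|_{L^{q'}(I;L^{r'})}\le C(\kappa\Lambda)^{1-2/q}\|u\|_{L^q(I;L^r)}.
$$
The last norm is finite because $H^1\subset L^r$, and none of the constants depends on $\kappa$. We fix $\kappa$ so small that this term can be absorbed, and \eqref{key} follows.

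\medskip\noindent{\it Step 2: the substitute for the embedding.}
The process $Y(t)=|u(t)|_2^\theta\,1_{\{t<\zeta\}}$ is nonincreasing. By \eqref{key} there is a constant $B$ with $\P(Z\le Bm\,|\,\mathcal F_T)\ge1/2$. We show that
\begin{equation}\label{drop}
Y(T+\ell)\le Y(T)-c\,\ell\quad\mbox{on }\{Z\le Bm\}.
\end{equation}
Since $\ell\le Cm^\theta$, this is clear if $\zeta\le T+\ell$ or $|u(T+\ell)|_2\le m/2$. Otherwise $I=[T,T+\ell]$ and $|u|_2\ge m/2$ on $I$. By \eqref{key} and Chebyshev's inequality, $|u(t)|_r\le Cm\ell^{-1/q}$ on a subset of $I$ of measure at least $\ell/2$. At these times H\"older's inequality gives
$$
|u|_p\ge|u|_2\Big(\frac{|u|_2}{|u|_r}\Big)^{\frac{1/p-1/2}{1/2-1/r}}\ge c\,m\,\ell^{\frac d2(\frac1p-\frac12)}.
$$
Since $\ell=\kappa m$, this means that $|u|_p^p\ge c\,m^{1+\alpha+d(1-\alpha)/4}=c\,m^{2-\theta}$. By the concavity of $y\mapsto y^{\theta/2}$ and \eqref{mass},
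\begin{equation}\label{concave}
m^\theta-|u(T+\ell)|_2^\theta\ge\theta\rho\,m^{\theta-2}\int_T^{T+\ell}|u|_p^p\,dt\ge c\,\ell.
\end{equation}
This proves \eqref{drop}.

\medskip\noindent{\it Step 3: the supermartingale.}
Define bounded stopping times by $T_0=0$ and
$$
T_{n+1}=T_n+\kappa|u(T_n)|_2\,1_{\{T_n<\zeta\}}.
$$
With $c$ as in \eqref{drop}, Step 2 shows that $Y(T_n)+\frac c2T_n$ is a nonnegative $(\mathcal F_{T_n})$-supermartingale. Therefore $T_\infty=\lim_nT_n$ satisfies $\E T_\infty\le2|u_0|_2^\theta/c$. In particular $T_{n+1}-T_n\to0$ a.s. So either $T_n\ge\zeta$ for some $n$, or $u(T_\infty)=\lim_nu(T_n)=0$. In both cases $\tau\wedge\zeta\le T_\infty$, which gives the estimate in (i). The last assertion of (i) follows by letting $\Lambda$ run through the integers.

\medskip\noindent{\it Step 4: proof of {\rm(ii)}.}
Constants are now independent of $\Lambda$ and $n$. We may assume $m_0=|u_0|_2>0$. Choose $\phi_n\in C_c^\infty(0,\infty)$ with $0\le\phi_n(y)\le y^\sigma$ and $\phi_n(y)\to y^\sigma$ uniformly on bounded sets. Put $\Psi_n(z)=\rho z(|z|^2+1/n)^{(\alpha-1)/2}$ and consider
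$$
du_n=\big(i\Delta u_n-i\lambda\phi_n(|u_n|^2)u_n-\Psi_n(u_n)\big)dt+iu_n\circ dW,\quad u_n(0)=u_0.
$$
The nonlinear terms are Lipschitz in $L^2$ and of linear growth in $H^1$, so Picard iteration gives a global solution, continuous in $H^1$. Write
$$
m=|u_n|_2,\qquad D=\int_M\Psi_n(u_n)\bar u_n,\qquad\mathcal E=|\nabla u_n|_2^2+\lambda\int_M\int_0^{|u_n|^2}\phi_n(y)\,dy.
$$
Apply It\^o's formula to $P_Nu_n$ and let $N\to\infty$. Since $\Psi_n$ is the gradient of a convex function on $\mathbb C=\R^2$, we have ${\rm Re}\,(\nabla\Psi_n(u_n)\cdot\nabla\bar u_n)\ge0$. We obtain $(m^2)'=-2D$, so that $0<m\le m_0$, and
\begin{equation}\label{energy}
d\mathcal E\le\Big(2\lambda_-\int_M|u_n|^{2\sigma}\Psi_n(u_n)\bar u_n+C^*m^2\Big)dt+d\mathcal M.
\end{equation}
Here $\lambda_\pm=\max(\pm\lambda,0)$, $C^*=\sum_k|\nabla e_k|_\infty^2$, and $\mathcal M$ is a continuous local martingale starting from $0$, which vanishes if $W=0$.

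Let $\Lambda>\|u_0\|_{H^1}$, let $\zeta^n$ be the first time at which $\|u_n\|_{H^1}=\Lambda$, and put $A=1+C_0m^{1-d/2}\Lambda^{d/2}$. Before $\zeta^n$, the Gagliardo--Nirenberg inequality gives
$$
|u_n|_b^b\le Cm^2(A/C_0)^{b-2}\quad\mbox{for }b=4\mbox{ and }b=r.
$$
Using $b=4$, fix $C_0$ so large that $\int_{\{|u_n|>A\}}|u_n|^2\le m^2/2$. Then
$$
m^2\le2\int_{\{|u_n|\le A\}}|u_n|^2\le CA^{1-\alpha}D,
$$
and consequently
$$
\int_M|u_n|^{2\sigma}\Psi_n(u_n)\bar u_n\le A^{2\sigma}D+\rho A^{\alpha-1}|u_n|_r^r\le CA^{2\sigma}D.
$$
Since $D=-mm'$, for $b>0$ with $(d-2)b<4$ we have
$$
\int_0^{\zeta^n}A^bD\,dt\le CR(b),\quad\mbox{where }R(b)=m_0^2+m_0^{2-(d-2)b/2}\Lambda^{db/2}.
$$
Also $|u_n|_r^r\le CR(2\sigma)$. Thus \eqref{energy} yields, for $t\le\zeta^n$,
\begin{equation}\label{apriori}
\|u_n(t)\|_{H^1}^2\le\|u_0\|_{H^1}^2+\lambda_+|u_0|_r^r+C\lambda_-R(2\sigma)+CC^*R(1-\alpha)+\mathcal M(t).
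\end{equation}
Taking expectations at $t\wedge\zeta^n$ and letting $t\to\infty$, we get
\begin{equation}\label{tail}
\P\Big(\sup_{t\ge0}\|u_n(t)\|_{H^1}>\Lambda\Big)\le C(u_0)\,\Lambda^{-2}\big(1+\lambda_-\Lambda^{d\sigma}+\Lambda^{3/2}\big).
\end{equation}
If $\lambda\ge0$ or $\sigma<2/d$, this tends to $0$ as $\Lambda\to\infty$. In the remaining case of (ii), take $\Lambda=\|u_0\|_{H^1}+1$. For small $m_0$ the right side of \eqref{apriori} is less than $\Lambda^2$, so the probability in \eqref{tail} is zero.

It remains to let $n\to\infty$. The processes $F_n(t)=\int_0^t\Psi_n(u_n)\,ds$ are uniformly Lipschitz in $L^2$. The drift of $u_n$ is bounded in $H^{-1}$ as long as $u_n$ is bounded in $H^1$, and the integrands of the stochastic terms are bounded in $L^2$. By Kolmogorov's criterion and the Arzel\`a--Ascoli theorem, the laws of $(u_n,F_n,(\beta_k)_k)$ are tight, with $(u_n,F_n)$ viewed in $C([0,\infty);L^2\times H^{-1})$. By Skorokhod's theorem we may assume that a subsequence converges a.s. to $(u,F,(\beta_k)_k)$. The limits $\beta_k$ are Brownian motions for the filtration generated by this triple, and the stochastic integrals, tested against smooth functions, converge by \cite[Theorem 2.2]{KP}. By interpolation $u_n\to u$ in $C([0,\infty);L^r)$ in probability, so the power terms converge. Finally, $\Psi_n(u_n)$ converges weakly in $L^2_{\rm loc}$ to $f=F'$, and it converges locally in measure to $\rho|u|^\alpha\sign u$ wherever the latter is single valued. If $\alpha=0$, then also $|f|\le\rho$. So $u$ is a solution. It inherits the bound on the probability in \eqref{tail}, since balls of $H^1$ are closed in $L^2$. $\Box$

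\section{Proof of Theorem \ref{t2.3}}
(i) Constants may depend on $\|u_0\|_{H^2}$. Since $|f|_2\le C$, Duhamel's formula gives $|u(\delta)-u_0|_2\le C\delta$. By \eqref{contr}, $u$ is Lipschitz in $L^2$, and the equation then gives $|\Delta u(t)|_2\le C$ for all $t$, as in \cite{CG}.

Take a time at which $m=|u|_2>0$, and call it $0$. Put $N=C_1m^{-1/2}$, with $C_1$ so large that $N\ge1$ and $|u(t)-P_Nu(t)|_2\le m/8$ for all $t$. Let
$$
\ell=aN^{-16/15},\qquad\theta=\frac{1-\alpha}{15},\qquad Q=(0,\ell)\times M,\qquad D=\int_Q|u|^p.
$$
We shall prove that
\begin{equation}\label{drop2}
|u(\ell)|_2^\theta\le m^\theta-c\,\ell.
\end{equation}
As $\ell$ is a constant multiple of $m^{8/15}$, iterating \eqref{drop2} as in Step 3 gives $\tau<\infty$. Since $\ell\le Cm^\theta$, we may assume that $|u(\ell)|_2\ge m/2$.

The bound $|f|_2\le C$ is too weak on so long an interval. We control the effect of $f$ by the dissipation $D$ instead. By (a), the operators $S(t)P_N=\exp(it\Delta P_{2N})P_N$, $|t|\le N^{-2}$, are uniformly bounded on $L^p$ and on $L^{p'}$. Let $v(t)=S(-t)P_Nu(t)$. For $0<\delta\le N^{-2}$,
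\begin{align*}
S(t+\delta)\big(v(t+\delta)-v(t)\big)&=P_Nu(t+\delta)-S(\delta)P_Nu(t)\\
&=-\int_t^{t+\delta}S(t+\delta-s)P_Nf(s)\,ds.
\end{align*}
Estimating the first expression in $L^p$ and the second in $L^{p'}$, we find
$$
|v(t+\delta)-v(t)|_2^2\le C\big(|u(t+\delta)|_p+|u(t)|_p\big)\int_t^{t+\delta}|f(s)|_{p'}\,ds.
$$
Since $\|u\|_{L^p(Q)}\|f\|_{L^{p'}(Q)}\le\rho D$, it follows that
$$
\int_0^{\ell-\delta}|v(t+\delta)-v(t)|_2^2\,dt\le C\delta D.
$$
Every $b\in(0,\ell)$ equals $n\delta$ with $n=\lceil\ell N^2\rceil$ and $\delta\le N^{-2}$. By the triangle inequality,
$$
\int_0^{\ell-b}|v(t+b)-v(t)|_2^2\,dt\le Cn^2\delta D\le C(\ell+\ell^2N^2)D\le Cm^{1/15}D.
$$
Integrating in $b$ gives $\int_0^\ell\int_0^\ell|v(t)-v(t')|_2^2\,dt\,dt'\le C\ell m^{1/15}D$. So there is $t'\in(0,\ell)$ such that the free wave $w(t)=S(t)v(t')$ satisfies
$$
\|P_Nu-w\|_{L^2(Q)}^2\le Cm^{1/15}D.
$$

By \eqref{str} with $q=r=2+4/d$, we have $\|w\|_{L^{2+4/d}(Q)}\le Cm$. Let $A=C_2m\ell^{-d/4}$. The set $G=\{|u|>A\}\subset Q$ has measure $|G|\le C_2^{-2}\ell^{1+d/2}$. Hence, for large $C_2$,
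$$
\|w\|_{L^2(G)}\le Cm|G|^{1/(d+2)}\le\tfrac18m\ell^{1/2}.
$$
On $G$ write $u=(u-P_Nu)+w+(P_Nu-w)$, and off $G$ use $|u|^2\le A^{1-\alpha}|u|^p$. This gives
$$
\tfrac12m\ell^{1/2}\le\|u\|_{L^2(Q)}\le\tfrac14m\ell^{1/2}+C(m^{1/15}D)^{1/2}+(A^{1-\alpha}D)^{1/2}.
$$
Because $d\le7$, we have $A\le Cm^{1-2d/15}\le Cm^{1/15}$. Therefore $D\ge c\,\ell\,m^{2-\theta}$, and \eqref{drop2} follows as in \eqref{concave}.

\medskip
(ii) We use the spherical harmonics concentrating on an equator, the classical test functions for dispersion on spheres (see \cite{BGT}). Let $\psi_j$ be the restriction of $(x_1+ix_2)^j$ to $\mathbb S^d$, normalized in $L^2$. Then $-\Delta\psi_j=j(j+d-1)\psi_j$. For fixed $b\ge1$, the integral of $(x_1^2+x_2^2)^{jb/2}$ over $\mathbb S^d$ is comparable to $j^{-(d-1)/2}$. Hence
$$
\|\psi_j\|_{H^s}\le Cj^s,\qquad|\psi_j|_{2/(2-\alpha)}\le Cj^{-(1-\alpha)(d-1)/4}.
$$
By \eqref{contr}, the sets $\mathcal Z_n=\{u_0\in H^s:u(n)=0\}$ are closed. By Baire's theorem it suffices to show that they have empty interior.

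Suppose that $u_0$ is an interior point of $\mathcal Z_n$. Then for some $\varepsilon>0$ and all $j\ge1$, we have $u_0+\varepsilon_j\psi_j\in\mathcal Z_n$ with $\varepsilon_j=\varepsilon j^{-s}$. Let $\tilde u$ be the solution with this datum, $\tilde f$ its damping term, and $w=\tilde u-u$. Then $w(n)=0$, $|w(t)|_2\le\varepsilon_j$ by \eqref{contr}, and $|\tilde f-f|\le C|w|^\alpha$ a.e. Moreover $|S(t)\psi_j|=|\psi_j|$ and
$$
\frac d{dt}\langle w(t),S(t)\psi_j\rangle=-\langle\tilde f(t)-f(t),S(t)\psi_j\rangle.
$$
Integrating over $(0,n)$ and using H\"older's inequality, we get
$$
\varepsilon_j\le C\int_0^n\!\!\int_{\mathbb S^d}|w|^\alpha|\psi_j|\le Cn\,\varepsilon_j^\alpha\,j^{-(1-\alpha)(d-1)/4}.
$$
Thus $\varepsilon j^{(d-1)/4-s}$ stays bounded as $j\to\infty$, which contradicts $s<(d-1)/4$. $\Box$

\end{document}
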